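# Realizability of Euclidean Minimum Spanning Trees Is ∃ℝ-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tree is *realizable* if it can be drawn in the plane as a Euclidean minimum spanning tree of its own vertices. Monma and Suri proved that all trees of maximum degree at most five are realizable, and Eades and Whitesides proved that the decision problem is NP-hard for maximum degree six. We determine its exact complexity: it is $\exists\mathbb R$-complete, and hence not in NP unless $\mathrm{NP}=\exists\mathbb R$. The same reduction shows that it is $\exists\mathbb R$-complete to decide whether a tree is a subgraph of a penny graph. It also yields realizable trees that force algebraic numbers of arbitrarily high degree.

## 1 Introduction

The Euclidean minimum spanning tree (EMST) is one of the basic structures of computational geometry. Its inverse problem asks which trees are an EMST of some planar point set. Two edges at a vertex of an EMST form an angle of at least $60^\circ$, so degree seven is impossible. Every tree of maximum degree at most five occurs [9]. For maximum degree six, Eades and Whitesides [6] showed in the 1990s that the problem is NP-hard. The case of caterpillars was studied recently [4]. To our knowledge, the lower bound has not been improved, and membership in NP has remained open.

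We prove that the problem is complete for $\exists\mathbb R$, the class of problems that reduce in polynomial time to the existential theory of the reals [11]. There are two obstacles. A tree has no cycles with which to impose equations. Moreover, a subtree that is free to move can usually shrink until it no longer interacts with the rest of the drawing.

**Overview.** Table 1 lists the results. Section 3 proves hardness of a planar system of constraints on unit vectors. Section 4 builds rigid trees along prescribed paths, and a joint that lets two such trees slide along a circular arc without rotating or shrinking. Section 5 assembles the reduction. We do not treat higher dimensions.

| Question for a tree | Known | This paper |
|---|---|---|
| Is it an EMST in the plane? | NP-hard [6] | $\exists\mathbb R$-complete (Theorem 10) |
| Is it a subgraph of a penny graph? | NP-hard [5] | $\exists\mathbb R$-complete (Corollary 11) |

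*Table 1: Previous and new results.*

**Related problems.**

*Penny graphs.* These are the contact graphs of congruent disks. Lubiw and Schaefer [8] proved that recognizing them is $\exists\mathbb R$-complete, using graphs with many cycles. Cleve [5] proved NP-hardness for trees when additional contacts are allowed. Both [5] and [6] force trees onto the triangular lattice by surrounding vertices tightly, and our rigid trees rest on that idea. Their reductions encode discrete choices, whereas ours needs continuous motion.

*Linkages.* Realizing a graph with prescribed edge lengths is $\exists\mathbb R$-complete [10], also without crossings [1]. Building arithmetic from inversors is a classical technique, see Kapovich and Millson [7], and Lemma 4 is a version of it. Akitaya et al. [3] cut the cycles of a linkage open to obtain a tree, and lock the cut ends together by a separate gadget. We use this device in Lemma 5.

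## 2 Preliminaries

**Realizations.** We identify the plane with $\mathbb C$. A *realization* of a tree $T$ is an injective map $p\colon V(T)\to\mathbb C$ under which $T$ is a minimum spanning tree, with ties allowed. By the usual exchange argument, this is equivalent to the following condition.

> $(*)$ For all vertices $u,v$, no edge on the path from $u$ to $v$ is longer than $|p(u)-p(v)|$.

So a realization restricts to a realization of every subtree. It is well known that edges of a realization without a common endpoint are disjoint. In a *unit realization*, all edges have length $1$ and all distances are at least $1$. Such a drawing satisfies $(*)$, and it exists exactly when $T$ is a subgraph of a penny graph.

**The lattice.** Let $\omega=e^{i\pi/3}$ and $\Lambda=\mathbb Z[\omega]$. Parallel rows of $\Lambda$ are $\sqrt3/2$ apart. Given $S\subset\Lambda$, the lattice neighbors of a point that lie in $S$ are *occupied*, and the others are its *vacancies*.

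**Lemma 1.** *Let a realization $p$ of $T$ map a subtree $T'$ onto $S\subset\Lambda$. Let $v\in T'$, and let $p(v)$ have $j\le5$ vacancies. Every edge from $v$ to $T\setminus T'$ forms an angle of at least $60^\circ$ with the direction to each occupied neighbor. There are at most $j$ such edges, and if there are exactly $j$, they end at the vacancies.*

*Proof.* Consider the occupied neighbors and the far ends of these edges. Any two of these points $x,y$ satisfy $|x-y|\ge\max(|x-p(v)|,|y-p(v)|)$. For two occupied neighbors this is clear. Otherwise it follows from $(*)$, since every edge of $T'$ has length at least $1$. The angle at $p(v)$ is thus at least $60^\circ$, with equality only for an equilateral triangle. Hence there are at most six points, and six points form a regular hexagon centered at $p(v)$. One of its corners is an occupied neighbor. ∎

**The arc.** Let $\Gamma$ be the closed $60^\circ$ arc of the unit circle from $\omega$ to $\omega^2$. Checking the lattice points of modulus less than $2$ gives the following.

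**Observation 2.** *The only lattice points at distance less than $1$ from $\Gamma$ are $\omega$, $\omega^2$ and $\omega+\omega^2$.*

## 3 ∃ℝ-Hardness for Arc Networks

We reduce from ETR-INV.

**Theorem 3** (Abrahamsen, Adamaszek and Miltzow [2]). *It is $\exists\mathbb R$-complete to decide whether a system of equations of the forms $X=1$, $X+Y=Z$ and $XY=1$ has a solution with all variables in $[1/2,2]$.*

An *arc system* has variables $z_1,\dots,z_n\in\Gamma$. Each equation sets a sum of terms $\pm z_r$, $\pm\omega z_r$ equal to a constant in $\Lambda$. Terms may repeat.

**Lemma 4.** *Solvability of arc systems is $\exists\mathbb R$-hard, even with bounded constants.*

*Proof.* The point $\rho=(8\omega-3)/7$ lies in the interior of the arc $\Gamma$. So $\Gamma'=\Gamma/\rho$ has $1$ in its interior. After clearing denominators, we may use variables in $\Gamma'$ and linear equations over $\mathbb Q(\omega)$. A *complex variable* is an expression $(p-1)+\omega(p'-1)$ with fresh $p,p'\in\Gamma'$. By the inverse function theorem, it can take every value near $0$.

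*Inversion.* Let $f(x)=1/(1+\bar x)-1$. To impose $y=f(x)$, take fresh $p,q,p',q'\in\Gamma'$ and require
$$1+x=\omega^2p+(1-\omega^2)q=\omega^4p'+(1-\omega^4)q',\qquad \omega^2p+\omega^4p'=(1+x)-2(1+y).$$
Write $D=1+x$, $P=\omega^2p$ and $P'=\omega^4p'$. Both $P$ and $P'$ have distance $1$ from $0$ and distance $\sqrt3$ from $D$, so $D\ne0$. They lie in disjoint arcs, so they are distinct and are mirror images in the line $\mathbb RD$. Therefore
$$P+P'=\frac{2\operatorname{Re}(P\bar D)}{\bar D}=\frac{|D|^2-2}{\bar D}=D-\frac2{\bar D},$$
and the last equation says that $y=f(x)$. Conversely, for $x=0$ the two circles cross transversally at $\omega^2$ and $\omega^4$. So suitable $p,q,p',q'$ exist whenever $x$ is small and $y=f(x)$.

*Arithmetic.* The map $f$ is injective, and direct calculation gives
$$f(x)+f(-x)=2f(-x^2),\qquad f\bigl(2f(-f(x))\bigr)=2\bar x$$
whenever the left sides are defined. With constantly many further variables, we can therefore impose $y=x^2$, or that $x$ is real. These conditions hold exactly in every solution, and all sufficiently small values that satisfy them extend to a solution.

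Fix a small rational $\delta>0$. For each variable $X$ of an ETR-INV instance, take real variables $x,s,s'$, where $x$ represents $\delta X$. Express the range of $X$ by
$$\delta x-\delta^2/2=s^2,\qquad 2\delta^2-\delta x=s'^2.$$
Translate the three kinds of equations into $x=\delta$, $x+y=z$ and $(x+y)^2-(x-y)^2=4\delta^2$. All intended values are $O(\delta)$, so one absolute constant $\delta$ works for all instances. Only finitely many shapes of equations occur. Hence the constants are bounded and the system has linear size. ∎

An *arc network* is a plane directed multigraph with an unknown $t_v\in\mathbb C$ at each vertex. Every edge $ab$ is of one of two kinds.

- A *bar* has a label $\omega^k\Gamma$ and demands $t_b-t_a\in\omega^k\Gamma$.
- A *weld* has a label $c\in\Lambda$ and demands $t_b-t_a=c$.

**Lemma 5.** *Solvability of arc networks is $\exists\mathbb R$-hard, even if the weld labels are bounded, the bars form a spanning tree, and every bar lies on the tree path between the ends of some weld.*

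*Proof.* List the terms of an arc system, equation by equation, as $\zeta_jz_{\nu(j)}$ for $j=1,\dots,m$, where $\zeta_j\in\{\pm1,\pm\omega\}$. Take the grid with vertices $(r,j)$, $0\le r\le n$, $0\le j\le m$. The edge from $(r,j-1)$ to $(r,j)$ is a bar labeled $\zeta_j\Gamma$. The edge from $(r-1,j)$ to $(r,j)$ is a bar labeled $\omega^2\Gamma$.

Consider a cell with horizontal vectors $h,h'$ and vertical vectors $v,v'$. Then $h-h'=v-v'$. A nonzero chord of $\Gamma$ deviates from the horizontal by less than $30^\circ$, and $\omega^2\neq\pm\zeta_j$. So no chord of $\zeta_j\Gamma$ is parallel to a chord of $\omega^2\Gamma$, and $h=h'$, $v=v'$. Thus the $r$-th row of cells has a single vertical vector $\omega^2z_r$, and the $j$-th column has a single horizontal vector $\zeta_jz'_j$, with $z_r,z'_j\in\Gamma$.

Choose $\sigma=\pm1$ with $\sigma\zeta_j\in\{1,\omega^4\}$. Then $\omega^2+\sigma\zeta_j$ is a power of $\omega$. In cell $(\nu(j),j)$, add the diagonal with vector $\omega^2z_{\nu(j)}+\sigma\zeta_jz'_j$ as a bar labeled $(\omega^2+\sigma\zeta_j)\Gamma$. Two unit vectors have a unit sum only at an angle of $120^\circ$, so this bar is satisfied exactly when $z'_j=z_{\nu(j)}$.

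An equation with terms $j+1,\dots,j'$ and constant $c$ becomes a weld from $(0,j)$ to $(0,j')$ labeled $c$, drawn outside the grid. The network is plane, and it is solvable if and only if the arc system is.

Finally, choose a spanning tree of bars. Replace every other bar $ab$ by a bar $ab'$ with the same label and a weld $b'b$ labeled $0$, where $b'$ is new. Now the bars form a spanning tree. Every bar lies on a cycle, so the cut that it defines in this tree is also crossed by a weld. ∎

## 4 Gadgets on the Triangular Lattice

### 4.1 Beams

A *pattern* is a finite set $S\subset\Lambda$, together with a spanning tree of unit edges and a partition of $S$ into *classes*. It is *rigid* if for every realization $p$ of its tree there is a similarity $g$ with $p(K)=g(K)$ for every class $K$. Similarities may reverse orientation.

A *track* is a directed polygonal path with vertices in $\Lambda$ and bends of $\pm60^\circ$. Its segments are parallel to powers of $\omega$ and have length at least $20$, and nonconsecutive segments are at least $20$ apart. It also obeys the *parity rule*: a segment between two bends has even length if they turn the same way, and odd length otherwise.

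**Lemma 6.** *For every track $\pi$, one can construct a rigid pattern, its* beam*, in time polynomial in the length of $\pi$. The beam lies within distance $4$ of $\pi$. At distance more than $10$ from the ends of $\pi$, the following hold.*

1. *The track is a path of the tree, and each of its lattice points is a class.*
2. *Along a segment, at distance more than $10$ from the bends, the beam consists of the seven full lattice rows centered on the segment. Each outer row splits into pairs of consecutive points, three tree edges away from $\pi$. Each pair forms a class together with one point that has no vacancy.*
3. *On the outer side of a bend, the beam does not pass beyond the line of the incoming segment's outer row.*
4. *The points and classes along a subtrack with a bend, away from its ends, depend only on that subtrack. They move with it under lattice rotations and translations.*

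The proof is in Appendix A. Each gadget below consists of parts of two beams, and each track will continue straight past the ends of the gadget. The integer $L\ge1000$ is fixed in Section 5.

### 4.2 The stop gadget

Let $Q$ be the part of a beam along the track with vertices
$$-3L-3\omega,\qquad L-3\omega,\qquad L-3\omega+2L\bar\omega.$$
By Lemma 6, $Q$ lies in the closed lower half-plane and contains all integers in $[-2L,L-20]$. The *stop* is the pair $(Q,\ \omega-Q)$. Its points $0$ and $\omega$ have distance exactly $1$.

**Lemma 7.** *Translate $\omega-Q$ by $t$.*

1. *If no lattice point at distance less than $1$ from $t$ lies below the real axis, the two parts have distance at least $1$.*
2. *If $|t|\le L/10$ and $\operatorname{Im}t<0$, they have distance less than $1$.*

*Proof.* For $a\in Q$ and $b\in\omega-Q$, the lattice point $a-b$ lies below the real axis. This proves the first claim.

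The set $\omega-Q$ contains a path of unit steps from $\omega-L+20$ to a point of height at least $L/2$, with all real parts in $[-1.5L,-0.9L]$. After the translation in the second claim, this path starts below height $\sqrt3/2$ and ends above it. A step changes the height by at most $\sqrt3/2$, so some vertex has height in $[0,\sqrt3/2)$. Its nearest integer belongs to $Q$ and is at distance less than $1$. ∎

### 4.3 The joint gadget

Let $N$ be odd and $L\ge100N$. Consider the track with successive segment vectors
$$L\omega,\ N,\ 51\omega,\ \mathbf{400},\ 51\bar\omega,\ 500,\ 101\omega,\ \mathbf{400},\ 51\bar\omega,\ 500,\ 101\omega,\ \mathbf{400},\ 151\bar\omega,\ N+151,\ N\omega,\ L.$$
It obeys the parity rule and is the graph of a function. The three bold segments are its *plateaus*. Consecutive plateaus differ by the translation $d=951+50\omega$.

Let $J$ be the part of a beam along this track. Position it so that $\{0,1\}$ is a pair in the top row of the middle plateau, and that plateau ends at abscissa $100\pm\frac12$. The *joint* is the pair $(J,-J)$, together with an edge, the *tether*, between the two copies of the vertex $0$.

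The long segments will align the two beams approximately. The plateaus will then align them exactly.

**Lemma 8.** *For $t\in\Gamma$, the sets $J$ and $t-J$ have distance at least $1$.*

*Proof.* By Observation 2, it suffices to show that $a,a'\in J$ and $|\operatorname{Re}(a+a')|\le1/2$ imply $\operatorname{Im}(a+a')\le0$.

Up to a horizontal shift by $1/2$, the plateaus lie over $[-1276,-876]$, $[-300,100]$ and $[676,1076]$. Their top rows are the rows $-50$, $0$ and $50$ of $\Lambda$. So Lemma 6(2,3) gives the claim if $|\operatorname{Re}a|\le135$ or $845\le|\operatorname{Re}a|\le1110$.

Ignoring the shift, let $h(x)$ be the height of the track above the middle plateau, measured in rows. The list of segments gives $h(x)+h(-x)\le-51$ unless $|x|<126$ or $850<|x|<1102$. Every point of $J$ is less than $10$ rows above the track, and $h$ has slope at most $2$ in absolute value. This settles the remaining case. ∎

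**Lemma 9.** *There are absolute constants $N$ and $C$ with the following property. Let a tree contain two beams connected by a joint, and normalize a realization so that the first beam is in its original position. Then the second beam is translated from its original position by $w+j$. Here $j\in\{0,1,2\}$, and the tether vector $w$ satisfies $1\le|w|\le C$ and $w/|w|\in\Gamma$.*

*Proof.* The first copy of $J$ is drawn on $J$. The second is drawn on $g(J)$ for a similarity $g$, with linear part $M$ and ratio $\lambda$. By Lemmas 1 and 6(2), the tether runs from $\alpha$ to $g(\beta)=\alpha+w$ for some $\alpha,\beta\in\{0,1\}$.

The neighbors of $\alpha$ in its own row and the row below are occupied. So $w$ is within $30^\circ$ of the direction $i$, that is, $w/|w|\in\Gamma$. Likewise, $-w$ is within $30^\circ$ of $M(i)$. Hence
$$M(i)\text{ is within }60^\circ\text{ of the direction }-i.\tag{1}$$

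Let $X=\{\pm1,\pm d\}$. The sets $\alpha+X$ and $\beta+X$ lie in $J$. Since $1$ and $d$ span the plane, there is an absolute constant $C$ such that
$$|v+x|\ge|v|\text{ for all }x\in X\quad\Longrightarrow\quad|v|\le C.\tag{2}$$
Indeed, the hypothesis says that $|\langle v,x\rangle|\le|x|^2/2$ for $x=1$ and $x=d$.

*Step 1: the scale is bounded below.* By $(*)$, each point $g(\beta+x)$ with $x\in X$ has distance at least $|w|$ from $\alpha$. Applying (2) to $M^{-1}w$ gives $|w|\le C\lambda$.

The points $g(\beta)$, $g(\beta+1)$ and $g(\beta+\bar\omega)$ form an equilateral triangle of side $\lambda$ within distance $(C+1)\lambda$ of $\alpha$. By $(*)$, they have distance at least $1$ from $\alpha\pm1$. A point $\alpha+y$ with this property satisfies $|\operatorname{Re}y|\le|y|^2/2$. Comparing widths gives $\frac{\sqrt3}2\lambda\le(C+1)^2\lambda^2$. So $\lambda\ge\lambda_0$ for an absolute constant $\lambda_0>0$.

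*Step 2: $M$ tends to $-\mathrm{id}$ as $N\to\infty$, uniformly over all trees and realizations.* Take any sequence of examples with $N\to\infty$. Exchanging the beams replaces $M$ by $M^{-1}$, so we may assume $\lambda\le1$. By Step 1, we can pass to a subsequence in which $M$ converges to a map $M_\infty$ of ratio $\mu\in[\lambda_0,1]$. We show that $M_\infty=-\mathrm{id}$.

Scale the plane by $1/N$. Over $[-2,2]$, the first track converges to the graph of a function $F$, which vanishes on $[-1,1]$ and is nonnegative on $[0,2]$. This graph contains the polygonal path $\gamma=-\gamma$ with vertices $-1-\omega,\ -1,\ 1,\ 1+\omega$.

The corresponding part of the second track converges to $M_\infty\gamma$, which lies in the strip $|\operatorname{Re}z|<2$. That part is joined to $\alpha$ by the tether and three further edges. The point $\alpha$ lies above the first track, and the drawing has no crossings. Hence $M_\infty\gamma$ lies on or above the graph of $F$.

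The middle segment of $M_\infty\gamma$ has midpoint $0$, so it must be horizontal. By (1), either $M_\infty x=\mu\bar x$ or $M_\infty x=-\mu x$. In the first case, $M_\infty\gamma$ descends below the real axis to the right of $\mu$, where $F\ge0$. This is impossible. In the second case, it descends below the axis at $-\mu$, which forces $\mu=1$.

*Step 3: $M=-\mathrm{id}$.* Fix $N$ so large that always $Mx=-(1+\eta)x$, where $\eta\in\mathbb C$ and $|\eta|<1/(2C+2)$. For $x\in X$, the points $\alpha+x$ and $g(\beta-x)$ differ by $w+\eta x$. The tree path between them contains the tether and an edge of the first beam, so
$$|w+\eta x|\ge\max(|w|,1).$$
Taking $x=1$ gives $|w|\ge1/2$. If $\eta\ne0$, then (2) applied to $w/\eta$ gives $|w|\le C|\eta|<1/2$, a contradiction. So $\eta=0$ and $1\le|w|\le C$, and $g(x)=-x+w+\alpha+\beta$. ∎

The joint alone allows a tether longer than $1$. The welds will rule this out.

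## 5 ∃ℝ-Completeness for Trees

**Reduction description.** Take an arc network as in Lemma 5, with vertex set $V$ and weld labels of modulus at most $c_0$. Let
$$L=1000\,\bigl\lceil N+(C+2)|V|+c_0\bigr\rceil.$$
Every vertex receives one beam. Replace each bar by two parallel edges and each weld by three, and assign one gadget to each of these edges. In the pairs below, the first part belongs to the beam of $a$ and the second to the beam of $b$.

- A bar $ab$ labeled $\omega^k\Gamma$ receives the joint $(\omega^kJ,\,-\omega^kJ)$ and the stop $(\omega^{k+1}Q,\ \omega^{k+1}(\omega-Q))$.
- A weld $ab$ labeled $c$ receives the stops $(\omega^kQ,\ \omega^k(\omega-Q)-c)$ for $k=0,2,4$.

Each gadget has diameter $O(L)$. Its four track ends point outward and are at least $L/2$ apart. Counterclockwise, they are the start for $a$, the end for $a$, the start for $b$, and the end for $b$.

Around each vertex of the plane multigraph, draw an open curve that runs clockwise through the midpoints of its incident edges. These curves meet only at the midpoints, where their four branches have the cyclic order just described. They form a plane graph of maximum degree four, which has an orthogonal drawing with the same embedding on a grid of polynomial size [12].

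Scale this drawing by a large constant multiple of $L$. Replace each midpoint by a lattice translate of its gadget. Replace the connections by lattice paths with $60^\circ$ bends, winding around a gadget where its orientation requires this. There is room to keep the connections at distance $L/4$ from the paths of other vertices. We also give each of their segments a stretch of length $200$ outside the gadgets, with clearance $100$ on both sides.

If a segment violates the parity rule, replace a piece of length $41$ in this stretch by a trapezoidal detour with sides $21,20,21$. Its bends are left, right, right, left. Place it so that the segment before it has the correct parity. Since $41$ is odd, the segment after it then has the correct parity too.

Every vertex now has a track, and hence a beam. Beams of different vertices may overlap in this reference position, which only serves to define them. Let $T$ be their disjoint union together with the tethers. Since the bars form a spanning tree, $T$ is a tree. It is constructed in polynomial time and has maximum degree six.

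**Theorem 10.** *It is $\exists\mathbb R$-complete to decide whether a tree can be realized as a Euclidean minimum spanning tree in the plane.*

*Proof.* Injectivity and $(*)$ amount to polynomially many quadratic inequalities in the coordinates. So the problem is in $\exists\mathbb R$.

Suppose that the network has a solution $(t_v)$. We may assume that one $t_v$ is $0$, so that $|t_v|\le|V|$ for all $v$. Translate the beam of $v$ by $t_v$. All beam edges and all tethers now have length $1$. Points of one beam have distance at least $1$, and different beams come close only within a common gadget.

For joints, Lemma 8 gives distance at least $1$. In the stops of a weld, the relative translation is $0$. In the stop of a bar, it lies in $\bar\omega\Gamma$ in the coordinates of the stop. By Observation 2, only the lattice points $1$, $\omega$ and $1+\omega$ are at distance less than $1$ from that arc. So Lemma 7(1) applies to every stop, and we have a unit realization of $T$.

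Conversely, take any realization of $T$, and apply Lemma 9 along the tree of bars. After one similarity, the beam of every vertex $v$ is translated from its reference position by some vector $t_v$. For a bar $ab$ labeled $\omega^k\Gamma$, we have
$$t_b-t_a=\omega^k(w+j),$$
with $w$ and $j$ as in Lemma 9. In particular, the relative translation in every stop has modulus at most $L/10$. By $(*)$, the two parts of a stop have distance at least $1$, because every tree path between them contains a beam edge.

For a weld $ab$ labeled $c$, Lemma 7(2) therefore gives
$$\operatorname{Im}\bigl(\bar\omega^k(t_b-t_a-c)\bigr)\ge0\qquad(k=0,2,4).$$
These three numbers sum to zero. So all of them vanish, and $t_b-t_a=c$.

It follows that the beams of $a$ and $b$ contain two points at distance exactly $1$. By $(*)$, every tether on the path between these points has length at most $1$. By Lemma 5, every tether lies on such a path. Thus $|w|=1$, and so $w\in\Gamma$, for every bar.

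Finally, write $w=e^{i\theta}$. The stop of the bar gives
$$0\le\operatorname{Im}\bigl(\bar\omega(w+j)\bigr)=\sin(\theta-60^\circ)-j\sqrt3/2.$$
So either $j=0$, or $j=1$ and $w=\omega^2$, in which case $w+j=\omega$. In both cases $w+j\in\Gamma$. Hence $(t_v)$ solves the network. ∎

The tree $T$ has a unit realization if the network is solvable, and no realization at all otherwise. Unit realizations are also described by quadratic constraints, so we obtain the following.

**Corollary 11.** *It is $\exists\mathbb R$-complete to decide whether a tree is a subgraph of a penny graph.*

**Corollary 12.** *For every real algebraic number $\xi$, there is a realizable tree such that in every realization, $\xi$ lies in the field generated by $\sqrt3$ and the coordinates.*

*Proof.* Describe $\xi$ by its minimal polynomial and a rational isolating interval, using real variables, linear equations and squaring. For small enough rational $\delta$, the proof of Lemma 4 gives a solvable arc system in which a fixed affine form over $\mathbb Q(\omega)$ always equals $\delta\xi$. Build $T$ from this system.

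Given a realization, let $\mathbb F$ be the field in the statement. The normalizing similarity and the vectors $t_v$ are determined by the positions of vertices on the tracks, so they are defined over $\mathbb F(i)$. Hence all $z_r$ lie in $\mathbb F(i)$, and $\xi\in \mathbb F(i)\cap\mathbb R=\mathbb F$. ∎

## A Omitted Proof from Section 4

*Proof of Lemma 6.* To *fill* a point $v$ of a pattern, add all its vacancies as children of $v$. The children form a new class, and $v$ becomes a class of its own. A filling is *legal* if $v$ has strictly more vacancies than every other member of its class.

Legal fillings preserve rigidity. By Lemma 1, no other point of the class has room for the children of $v$. So $v$ is drawn at its own position, and its children occupy its vacancies.

**Fronts.** A pattern has a *front at the identity* if:

- $\{2,\,1+\omega,\,1+\bar\omega\}$ is a class, and the class of $\omega$ is contained in $\{\omega,\bar\omega\}$;
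- the points $0$, $1$ and $\bar\omega$ have no vacancy, and the only vacancy of $\omega$ is $2\omega$.

A *front at $\psi$*, for an isometry $\psi$ of $\Lambda$, is the image of this situation under $\psi$. Let $\tau(x)=1+\bar x$.

**Start.** Begin with the point $0$, and fill $0,1,\omega,\omega^2,\dots,\omega^5$ in this order. These points receive $6,3,2,2,2,2,1$ children. For this initial pattern, take as classes $\{0\}$, $\{1\}$, $\{2,1+\omega,1+\bar\omega\}$, and the set of all other points.

This pattern is rigid. As in Lemma 1, the children of $0$ form a regular hexagon. Normalize it so that $0$ and $1$ are in place. The children of $1$ occupy its three vacancies. Now walk around the hexagon from $1$ in both directions. Each vertex with two children finds exactly two vacancies, until both walks reach the vertex with one child, which finds exactly one.

Next fill $2$. This is legal, as $2$ has three vacancies and the other members of its class have two. All classes are now invariant under conjugation, so we may assume that the vertex $1+\omega$ is drawn at $1+\omega$. Filling it therefore preserves rigidity, and it produces a front at $\tau$.

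**Step.** From a front at the identity, perform three fillings.

1. Fill $\omega$, adding $2\omega$. This is legal because $\bar\omega$ has no vacancy.
2. Fill $2\omega$, which is alone in its class. This adds $1+2\omega$, $3\omega$ and $-1+3\omega$.
3. Fill $2$, adding $3$, $2+\omega$ and $2+\bar\omega$. This is legal because $1+\omega$ has one vacancy and $1+\bar\omega$ has two.

The result has a front at $\tau$. Let $Z$ be the set of the seven new points. The sets $\tau^k(Z)$, $k\in\mathbb Z$, partition the rows $-3,\dots,3$, and for $k\ge1$ they avoid the starting pattern. So steps can be repeated, and the points to be added are indeed vacant.

**Turn.** Suppose that a front at the identity was reached by at least two steps. Then $-2+3\omega$ is occupied, and $\omega$ is a child of $0$. Perform two more steps and the first filling of a third, which adds $2+2\omega$.

The members $3\omega$, $-1+3\omega$ and $1+2\omega$ of one class now have three, two and one vacancies. So we may fill $3\omega$, adding $4\omega$, $-1+4\omega$ and $1+3\omega$. Afterwards $2\omega$, $3\omega$ and $1+2\omega$ have no vacancy, and the only vacancy of $-1+3\omega$ is $-2+4\omega$. This is a front at $\varphi(x)=2\omega+\omega x$.

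Further steps add the sets $\varphi\tau^k(Z)$, $k\ge0$. These lie in row $2$ and above. They contain neither $4\omega$ nor $-1+4\omega$, and their only points in rows $2$ and $3$ are $3+2\omega$, $2+3\omega$ and $3+3\omega$. So all their points are vacant. The tree contains the path $\dots,-1,0,\omega,2\omega,3\omega,\dots$, which bends left at $0$.

**Following the track.** At a front $\psi$, we can thus bend at $\psi(0)$. The bend goes left if $\psi$ preserves orientation, and right otherwise. Each step advances by one unit and reverses the orientation, and a turn leaves a front of the same orientation two units past the bend. So the available bends are exactly those allowed by the parity rule.

Choose the starting pattern or its mirror image to suit the first bend, and stop when $\psi(2)$ is the end of $\pi$. All added points lie within distance $4$ of the segment being built, so nonconsecutive segments do not interfere.

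Properties 1 and 2 follow from the step, whose second filling creates the classes of the outer rows. Property 3 holds because a turn adds nothing below row $-3$. Property 4 holds because a bend determines the fronts on both adjacent segments. ∎
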